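\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Boundaries of domains and the Mazur--Ulam property]{The boundary of every finite-dimensional domain\\ has the strong Mazur--Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every isometric embedding of the boundary of a bounded domain of an $n$-dimensional Banach space into an $n$-dimensional Banach space is affine. No convexity, smoothness or surjectivity is assumed. In arbitrary dimension, for embeddings whose image encloses a point, we reach the same conclusion for the boundaries of centrally symmetric convex bodies in uniformly convex spaces and for the unit spheres of all Banach spaces. This extends the recent solution of Tingley's problem.
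\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real and nonzero, and their subsets carry the distance given by the norm. A surjective isometry is affine when it acts between Banach spaces (Mazur and Ulam \cite{MU}) or between connected open subsets of Banach spaces (Mankiewicz \cite{Man}). Tingley \cite{Tingley} asked whether the same is true for the unit spheres $S_X$, $S_Y$ of Banach spaces $X$, $Y$. Following Cheng and Dong \cite{CD}, one says that $X$ has the \emph{Mazur--Ulam property} if the answer is positive for $X$ and every $Y$.

Kadets and Mart\'\i n \cite{KM} established this property for finite-dimensional polyhedral spaces, and Banakh \cite{Ban} for all $2$-dimensional spaces. In 2026 Tingley's problem was solved completely in \cite{OAI}.

\begin{theorem}[OpenAI]\label{t:OAI}
Every surjective isometry between the unit spheres of two Banach spaces extends to a surjective linear isometry of the spaces.
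\end{theorem}

Also in 2026, Nakamura and Tanaka \cite{NT} showed by a different method that finite-dimensional spaces with isometric spheres are linearly isometric. The revised version of their preprint is devoted to the affine rigidity of convex boundaries in finite dimensions. Isometries of convex plane curves had been studied earlier by Cabello S\'anchez \cite{CS2}.

In all these works both the source and the image are assumed to be convex hypersurfaces. We ask what remains true without this assumption. By a \emph{domain} we mean a nonempty bounded connected open set. A closed subset $L$ of a Banach space $Y$ \emph{encloses} a point $b$ if $b$ belongs to a bounded component of $Y\setminus L$.

\begin{definition}
A closed subset $K$ of a Banach space $X$ has the \emph{strong Mazur--Ulam property} if every isometric embedding of $K$ into a Banach space $Y$ whose image encloses some point extends to an affine isometry of $X$ onto $Y$.
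\end{definition}

If $S_X$ has this property, then $X$ has the Mazur--Ulam property. So the following question contains Tingley's problem.

\begin{problem}\label{prob}
Does the boundary of every domain in a Banach space have the strong Mazur--Ulam property?
\end{problem}

Our main result answers it in all finite dimensions and in two infinite-dimensional cases.

\begin{theorem}\label{t:main}
The boundary of a domain $U$ in a Banach space $X$ has the strong Mazur--Ulam property in each of the following cases:
\begin{enumerate}
\item $X$ is finite-dimensional;
\item $X$ is uniformly convex, and $U$ is convex and centrally symmetric;
\item $U$ is a ball.
\end{enumerate}
\end{theorem}

Case (2) covers, for instance, the unit sphere of any equivalent norm on $L_p$, $1<p<\infty$, with distances measured in the original norm. Case (3) strengthens Theorem~\ref{t:OAI}, since the image is no longer assumed to be a sphere. Theorem~\ref{t:OAI} is used in the proof of (3), but not in the proofs of (1) and (2).

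In finite dimensions the hypothesis on the image can be replaced by a count of dimensions.

\begin{theorem}\label{t:fin}
Let $X,Y$ be Banach spaces with $\dim Y\le\dim X<\infty$, and let $U$ be a domain in $X$. Every isometric embedding $f:\partial U\to Y$ extends to an affine isometry of $X$ onto $Y$.
\end{theorem}

The boundary $\partial U$ may be disconnected, non-rectifiable, or of positive measure. Already for $\dim X=2$ the theorem extends Banakh's result from unit circles to arbitrary Jordan curves. We claim no novelty for the special case in which $\partial U$ and its image are both convex hypersurfaces. None of the hypotheses of Theorem~\ref{t:fin} can be omitted.
\begin{itemize}
\item \emph{Connectedness.} In $\ell_1^2$ take $U=(0,1)^2\cup(-1,0)^2$. Swapping the two coordinates on one of the squares only gives a non-affine isometry of $\partial U$.
\item \emph{Boundedness.} In $\ell_\infty^2$ the map $(t,0)\mapsto(t,|t|)$ is isometric on the boundary of a half-plane.
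\item \emph{Dimension.} If $\dim X\ge2$, there is a $1$-Lipschitz function $h:\partial U\to\IR$ with no affine extension, and $x\mapsto(x,h(x))$ embeds $\partial U$ isometrically into $X\oplus_\infty\IR$.
\end{itemize}

We do not solve Problem~\ref{prob} in full. In infinite dimensions we cannot answer it even for all convex domains. The proof of (1) relies on volume, and the proof of (2) needs the centre of symmetry as a first interior point to which the embedding extends.

After the preliminaries of Section~\ref{s:prep}, we prove Theorem~\ref{t:fin} and case (1) in Section~\ref{s:fin}. Case (2) is prepared in Section~\ref{s:dist} and proved in Section~\ref{s:uc}. Case (3) is proved in Section~\ref{s:ball}.

\section{Preliminaries}\label{s:prep}

\subsection{Mankiewicz's theorem}

We need the result of \cite{Man} in the following form.

\begin{theorem}[Mankiewicz]\label{t:Man}
Every isometry of a nonempty connected open subset of a Banach space $X$ onto an open subset of a Banach space $Y$ extends to an affine isometry of $X$ onto $Y$.
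\end{theorem}

\subsection{Defects}

Let $U\subset X$ be a domain and $f:\partial U\to Y$ be an isometric embedding. The set $f(\partial U)$ is complete, hence closed. Every ray starting in $U$ meets $\partial U$, and every ray starting at a point enclosed by $f(\partial U)$ meets $f(\partial U)$. For $a\in X$ and $b\in Y$ put
$$\Delta_{a,b}(x)=\|f(x)-b\|-\|x-a\|\quad(x\in\partial U),\qquad \rho(a,b)=\sup_{x\in\partial U}|\Delta_{a,b}(x)|.$$
The function $\rho$ is $1$-Lipschitz in each variable.

\begin{lemma}\label{l:def}
Let $a,a'\in U$, $b,b'\in Y$ and $x,z\in\partial U$.
\begin{enumerate}
\item If $a\in[x,z]$, then $\Delta_{a,b}(x)+\Delta_{a,b}(z)\ge0$. If $b\in[f(x),f(z)]$, then $\Delta_{a,b}(x)+\Delta_{a,b}(z)\le0$.
\item If $\Delta_{a,b}\le0$ on $\partial U$, then $\rho(a,b)=0$.
\item If $\rho(a,b)=\rho(a',b')=0$, then $\|a-a'\|\le\|b-b'\|$. Equality holds if $f(\partial U)$ encloses $b$.
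\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the triangle inequality and $\|x-z\|=\|f(x)-f(z)\|$. It implies (2), because for every $x\in\partial U$ there is $z\in\partial U$ with $a\in[x,z]$. For (3), take $z\in\partial U$ with $a\in[a',z]$. Then
$$\|a-a'\|=\|z-a'\|-\|z-a\|=\|f(z)-b'\|-\|f(z)-b\|\le\|b-b'\|.$$
If $b$ is enclosed, a point $z$ with $b\in[b',f(z)]$ gives the reverse inequality in the same way.
\end{proof}

The next lemma will locate the centre of the image of a symmetric set. For $x,y\in X$ put
$$E_y(x)=\|x-y\|+\|x+y\|-2\|y\|.$$
Observe that $E_y(-x)=E_y(x)\ge0$.

\begin{lemma}\label{l:par}
Let $f$ be an isometric embedding of a set $K=-K\subset X$ into $Y$. Let $x,y,z\in K$ and $c=\frac12(f(y)+f(-y))$. Suppose that $f(x)=c-qw$ and $f(z)=c+rw$, where $\|w\|=1$, $q>0$ and $0\le r\le q$. Then
$$E_y(x)\ge2(q-\|y\|)\quad\mbox{and}\quad E_y(z)\le\tfrac rq\,E_y(x).$$
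\end{lemma}

\begin{proof}
Put $v=f(y)-c$, so that $f(\pm y)=c\pm v$ and $\|v\|=\|y\|$. The function $g(t)=\|tw+v\|+\|tw-v\|-2\|v\|$ is convex, $g(0)=0$, and $g(t)\ge2(t-\|v\|)$. Since $f$ is isometric, $E_y(x)=g(q)$ and $E_y(z)=g(r)$.
\end{proof}

\subsection{Jacobians}

Let $\Phi:\IR^n\to\IR^n$ be a Lipschitz map and $J_\Phi=\det D\Phi$ be its Jacobian, which is defined almost everywhere. For $g\in L^1(\IR^n)$ put
$$\Phi_*g(y)=\sum_{x\in\Phi^{-1}(y)}g(x)\operatorname{sgn}J_\Phi(x).$$
By the area formula \cite[Ch.~3]{EG}, this defines an element of $L^1(\IR^n)$, and
$$\int\xi\cdot\Phi_*g=\int(\xi\circ\Phi)\cdot g\cdot J_\Phi$$
for every bounded Borel function $\xi$. In particular, $\|\Phi_*g\|_1\le\|J_\Phi\|_\infty\|g\|_1$. The chain rule for Jacobians gives $(\Psi\circ\Phi)_*=\Psi_*\Phi_*$. If $g$ is integer-valued, then so is $\Phi_*g$. Equalities between integrable functions are understood almost everywhere, and $|W|$ denotes the Lebesgue measure of a set $W$.

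We use the classical fact that the Jacobian is a null Lagrangian (see \cite{BCO}, \cite{NT}): if two Lipschitz maps $\Phi,\Psi:\IR^n\to\IR^n$ agree outside a bounded set, then $\int(J_\Phi-J_\Psi)=0$.

\begin{lemma}\label{l:jac}
Let $W\subset\IR^n$ be a bounded open set and $\Phi:\IR^n\to\IR^n$ be a Lipschitz map.
\begin{enumerate}
\item The number $\int_WJ_\Phi$ and the function $\Phi_*\one_W$ depend only on the restriction of $\Phi$ to $\partial W$.
\item The function $\Phi_*\one_W$ is constant on each component of $\IR^n\setminus\Phi(\partial W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be a Lipschitz map that agrees with $\Phi$ on $\partial W$. The map equal to $\Phi$ on $W$ and to $\Psi$ elsewhere is Lipschitz, and its Jacobian equals $J_\Psi$ almost everywhere outside $W$. Hence $\int_WJ_\Phi=\int_WJ_\Psi$.

Given a smooth Lipschitz function $\zeta:\IR^n\to\IR$, replace the $i$-th coordinate of $\Phi$ by $\zeta\circ\Phi$. The new map has Jacobian $(\partial_i\zeta\circ\Phi)J_\Phi$, whose integral over $W$ is $\int\partial_i\zeta\cdot\Phi_*\one_W$. By the previous paragraph, this number depends only on $\Phi{\restriction}_{\partial W}$, and it is zero if $\zeta$ vanishes on $\Phi(\partial W)$. Every test function has the form $\partial_1\zeta$, so (1) follows. Moreover, the distributional gradient of $\Phi_*\one_W$ vanishes outside $\Phi(\partial W)$, which gives (2).
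\end{proof}

\subsection{Minors}

Let $Y$ be an $n$-dimensional Banach space. Choose $n$ functionals of norm at most $1$ whose determinant has the largest possible absolute value, and use them as coordinates on $Y$. We call such coordinates \emph{normalized}. In normalized coordinates
\begin{equation}\label{eq:det}
|\det(\psi_1,\dots,\psi_n)|\le1\quad\mbox{for all $\psi_1,\dots,\psi_n\in Y^*$ of norm at most $1$.}
\end{equation}
For a linear map $A:Y\to\ell_\infty^N$ with $N\ge n$, let $\bm(A)$ be the vector of its $n\times n$ minors. If $\bm(A)\ne0$, then $\bm(A)$ determines the range of $A$. The \emph{Pl\"ucker body} $\cP_Y^N$ is the convex hull of the compact set $\{\pm\bm(A):\|A\|\le1\}$. These bodies and the idea of the next lemma are due to Nakamura and Tanaka \cite{NT}.

\begin{lemma}\label{l:sat}
For every $\e\in(0,1)$ there are $N\ge n$ and a linear map $A:Y\to\ell_\infty^N$ such that $\pm\bm(A)$ are extreme points of $\cP_Y^N$ and $(1-\e)\|y\|\le\|Ay\|\le\|y\|$ for all $y\in Y$.
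\end{lemma}

\begin{proof}
Let $\{c_1,\dots,c_k\}$ be an $\frac{\e}{3n}$-net in the unit sphere of $\ell_\infty^n$. Put $N=n+k$ and $\lambda=\frac1{4nk}$. For a linear map $A=(\psi_1,\dots,\psi_n,\chi_1,\dots,\chi_k)$ put
$$\Omega(A)=\det(\psi_1,\dots,\psi_n)+\lambda\sum_{j=1}^k\sum_{i=1}^nc_{ji}\det(\psi_1,\dots,\psi_{i-1},\chi_j,\psi_{i+1},\dots,\psi_n).$$
This is a linear function of $\bm(A)$, so it attains its maximum over $\cP_Y^N$ at an extreme point. Hence there is a map $A$ that maximizes $|\Omega|$ among the maps of norm at most $1$ and for which $\pm\bm(A)$ are extreme points.

We have $|\Omega(A)|\ge1$, so (\ref{eq:det}) gives $|\det(\psi_1,\dots,\psi_n)|\ge\frac34$. Let $e_1,\dots,e_n$ be the basis of $Y$ dual to $\psi_1,\dots,\psi_n$. Replacing $\psi_i$ by a functional $\chi$ multiplies the determinant by $\chi(e_i)$. Therefore $\|e_i\|\le\frac43$ and
$$\Omega(A)=\det(\psi_1,\dots,\psi_n)\cdot\Big(1+\lambda\sum_{j=1}^k\chi_j(y_j)\Big),\quad\mbox{where }y_j=\sum_{i=1}^nc_{ji}e_i.$$
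Maximality forces $\chi_j(y_j)=\|y_j\|$ for all $j$.

Now take $y\in Y$ with $\max_i|\psi_i(y)|=1$. Then $\|y\|\ge1$, and $\|y-y_j\|\le\frac49\e$ for some $j$. Consequently $\|Ay\|\ge\chi_j(y)\ge\|y\|-2\|y-y_j\|\ge(1-\e)\|y\|$.
\end{proof}

\section{Proofs of Theorems~\ref{t:fin} and \ref{t:main}(1)}\label{s:fin}

It suffices to prove Theorem~\ref{t:fin} when $\dim Y=\dim X=n$. Indeed, $Y$ can be placed in an $n$-dimensional space. The affine extension of $f$ then still takes values in $Y$, because the affine hull of $\partial U$ is $X$.

Identify $X$ and $Y$ with $\IR^n$ using normalized coordinates, and put $K=\partial U$ and $L=f(K)$. By McShane's formula, a $1$-Lipschitz real function on a subset of a metric space has a $1$-Lipschitz extension to the whole space. Applying this to each coordinate, extend $f$ to a map $G:X\to Y$ and $f^{-1}:L\to X$ to a map $H:Y\to X$. By (\ref{eq:det}), $|J_G|\le1$ and $|J_H|\le1$. So the operators $G_*$ and $H_*$ do not increase the $L^1$-norm.

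Nothing is known in advance about the shape of $L$. The following lemma finds in $Y$ the counterpart of $U$.

\begin{lemma}\label{l:V}
There are a bounded component $V$ of $Y\setminus L$ and a sign $\theta\in\{-1,1\}$ such that
$$\int_UJ_G=\theta|U|\quad\mbox{and}\quad\int_VJ_H=\theta|V|.$$
\end{lemma}

\begin{proof}
Put $g=G_*\one_U$. The map $H\circ G$ is the identity on $\partial U$, so $H_*g=\one_U$ by Lemma~\ref{l:jac}(1). For a measurable set $E\subset Y$ put $g_1=g\one_E$ and $g_2=g-g_1$. Then
$$|U|=\|H_*g_1+H_*g_2\|_1\le\|H_*g_1\|_1+\|H_*g_2\|_1\le\|g_1\|_1+\|g_2\|_1=\|g\|_1\le|U|.$$
All these inequalities are equalities. Hence $\|g\|_1=|U|$ and
\begin{equation}\label{eq:split}
|H_*g_1|+|H_*g_2|=\one_U,\qquad\|H_*g_i\|_1=\|g_i\|_1\quad(i=1,2).
\end{equation}

First take $E=L$. Then $H_*g_1$ vanishes outside $H(L)=K$, and by (\ref{eq:split}) it also vanishes outside $U$. Since $K\cap U=\emptyset$, we get $H_*g_1=0$ and $g_1=0$. So $g$ vanishes on $L$. By Lemma~\ref{l:jac}(2), $g$ equals a nonzero integer $\theta$ on some component $V$ of $Y\setminus L$. This component is bounded, because $g$ is integrable and $L$ is compact.

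Now take $E=V$. By (\ref{eq:split}), the function $H_*g_1=\theta H_*\one_V$ is nonzero, is bounded by $1$ in absolute value, and vanishes outside $U$. The set $U$ is connected and disjoint from $H(\partial V)\subseteq K$. So by Lemma~\ref{l:jac}(2), the function $H_*\one_V$ equals a constant integer on $U$. It follows that $|\theta|=1$ and $|H_*g_1|=\one_U$. Then (\ref{eq:split}) gives $g_2=0$. Thus
$$G_*\one_U=\theta\one_V,\qquad H_*\one_V=\theta\one_U,\qquad|V|=|U|.$$
It remains to integrate the first two equalities.
\end{proof}

\begin{lemma}\label{l:ext}
The map $f$ extends to a $1$-Lipschitz map $\Phi:\overline U\to Y$.
\end{lemma}

\begin{proof}
We first show that $\cP_X^N\subseteq\cP_Y^N$ for every $N\ge n$. Let $B:X\to\ell_\infty^N$ be a linear map with $\|B\|\le1$, and let $F':Y\to\ell_\infty^N$ be a $1$-Lipschitz extension of $B\circ f^{-1}$. The maps $F'$ and $B\circ H$ agree on $\partial V\subseteq L$. Applying Lemma~\ref{l:jac}(1) to each minor and using Lemma~\ref{l:V}, we obtain
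$$\frac1{|V|}\int_V\bm(DF')=\frac1{|V|}\int_V\bm(B)J_H=\theta\,\bm(B).$$
Since $\bm(DF')\in\cP_Y^N$ almost everywhere, $\pm\bm(B)\in\cP_Y^N$. This proves the inclusion.

Fix $\e\in(0,\frac12)$ and take $A:Y\to\ell_\infty^N$ from Lemma~\ref{l:sat}. Let $F:X\to\ell_\infty^N$ be a $1$-Lipschitz extension of $A\circ f$. Comparing $F$ with $A\circ G$ in the same way, we get
$$\frac1{|U|}\int_U\bm(DF)=\theta\,\bm(A).$$
The integrand takes values in $\cP_X^N\subseteq\cP_Y^N$, and its mean is an extreme point of $\cP_Y^N$. So $\bm(DF)=\theta\,\bm(A)\ne0$ almost everywhere on $U$. Hence the range of $DF$ is $A(Y)$ almost everywhere on $U$.

Let $Q:\IR^N\to\IR^N/A(Y)$ be the quotient map. The Lipschitz map $Q\circ F$ has zero derivative almost everywhere on the connected open set $U$, so it is constant on $\overline U$. It vanishes on $\partial U$, and therefore $F(\overline U)\subseteq A(Y)$. Thus $A^{-1}\circ F:\overline U\to Y$ is a $\frac1{1-\e}$-Lipschitz extension of $f$. Let $\e\to0$ and apply the Arzel\`a--Ascoli theorem.
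\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fin}]
Let $\Phi$ be the map from Lemma~\ref{l:ext}. For every $a\in U$ we have $\Delta_{a,\Phi(a)}\le0$, so $\rho(a,\Phi(a))=0$ by Lemma~\ref{l:def}(2). By Lemma~\ref{l:def}(3), $\Phi$ does not decrease distances on $U$, and hence it is isometric on $U$. The set $\Phi(U)$ is open by the invariance of domain. By Theorem~\ref{t:Man}, $\Phi$ coincides on $U$ with an affine isometry of $X$ onto $Y$. By continuity, this isometry coincides with $f$ on $\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $f:\partial U\to Y$ be an isometric embedding, $V$ be a bounded component of $Y\setminus f(\partial U)$, and $b\in V$. The radial projection from $b$ maps the compact set $f(\partial U)$ onto $b+S_Y$, so $\dim Y<\infty$. If $\dim Y>\dim X$, then Theorem~\ref{t:fin} applied to $f^{-1}:\partial V\to X$ yields an affine isometry of $Y$ onto $X$, which is impossible. So $\dim Y\le\dim X$, and Theorem~\ref{t:fin} applies to $f$.
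\end{proof}

\section{Some properties of distances on symmetric convex surfaces}\label{s:dist}

Throughout this section $X$ is uniformly convex, $U=-U$ is a convex domain in $X$, and $K=\partial U$. We fix an isometric embedding $f:K\to Y$, put $L=f(K)$, and assume that $Y\setminus L$ has a bounded component $V$.

To make suprema attained, we pass to the ultrapowers $\tilde X\supseteq X$ and $\tilde Y\supseteq Y$ along a free ultrafilter on $\IN$. Let $\tilde C$, $\tilde K$, $\tilde L$ be the sets of classes of sequences in $\overline U$, $K$, $L$, respectively. The Minkowski functional of $U$ is an equivalent norm on $X$, and $\tilde C$ and $\tilde K$ are the unit ball and the unit sphere of the induced norm on $\tilde X$. Applying $f$ termwise gives an isometry $\tilde K\to\tilde L$, which we also denote by $f$. The following facts are immediate.
\begin{itemize}
\item The space $\tilde X$ is uniformly convex. So $\|x-a\|+\|a-z\|=\|x-z\|$ implies $a\in[x,z]$.
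\item If $b\in V$, then $b\notin\tilde L$, and every ray in $\tilde Y$ starting at $b$ meets $\tilde L$.
\item If $a\in X$ and $b\in Y$, then $|\Delta_{a,b}|$ attains its maximum on $\tilde K$, and this maximum is $\rho(a,b)$.
\end{itemize}

The first lemma is the strictly convex case of the alignment of chords from \cite{OAI}.

\begin{lemma}\label{l:align}
Let $a\in U$, $b\in V$ and $M=\rho(a,b)>0$. There are points $x,z\in\tilde K$, unit vectors $u\in\tilde X$, $w\in\tilde Y$ and numbers $p,r>0$ such that, with $q=p+M$ and $s=r+M$,
$$x=a-pu,\qquad z=a+su,\qquad f(x)=b-qw,\qquad f(z)=b+rw.$$
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_{a,b}$. If $\Delta(z_0)=-M$ and $x\in\tilde K$ satisfies $a\in[x,z_0]$, then $\Delta(x)\ge M$ by Lemma~\ref{l:def}(1). So in any case there is $x\in\tilde K$ with $\Delta(x)=M$. Choose $z\in\tilde K$ with $b\in[f(x),f(z)]$. By Lemma~\ref{l:def}(1), $\Delta(z)\le-M$, and hence $\Delta(z)=-M$. Then
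$$\|x-a\|+\|a-z\|=\|f(x)-b\|+\|b-f(z)\|=\|x-z\|,$$
so $a\in[x,z]$. Put $p=\|x-a\|$ and $r=\|f(z)-b\|$.
\end{proof}

\begin{lemma}\label{l:centre}
There is a point $c\in V$ with $\rho(0,c)=0$.
\end{lemma}

\begin{proof}
Fix $b\in V$. We may assume that $\rho(0,b)>0$. Apply Lemma~\ref{l:align} to the pair $(0,b)$. Since $0\in[x,z]$, we have $z=-x$. So $b$ lies in the open segment with ends $f(x)$ and $f(-x)$. This open segment misses $\tilde L$. Indeed, if it contained a point $f(x')$, then $x'\in\tilde K$ would lie strictly between $x$ and $-x$, that is, in the interior of $\tilde C$.

Represent $x$ by a sequence $(x_i)$ in $K$ and put $c_i=\frac12(f(x_i)+f(-x_i))$. If every segment $[b,c_i]$ met $L$, then the segment joining $b$ to $\frac12(f(x)+f(-x))$ would meet $\tilde L$. So $c_i\in V$ for some $i$. Put $y=x_i$ and $c=c_i$.

Suppose that $M=\rho(0,c)>0$, and apply Lemma~\ref{l:align} anew, this time to the pair $(0,c)$. Again $z=-x$, so $s=p$ and $r<q$. By Lemma~\ref{l:par},
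$$E_y(x)=E_y(z)\le\tfrac rq\,E_y(x).$$
Hence $E_y(x)=0$. This means that $x\in[-y,y]$, and so $x=\pm y$. But $\Delta_{0,c}(\pm y)=0$, whereas $\Delta_{0,c}(x)=M$.
\end{proof}

After translating $f$, we assume from now on that $c=0$. Then $0\in V$ and $\|f(x)\|=\|x\|$ for all $x\in K$.

\begin{lemma}\label{l:odd}
The map $f$ is odd, and every ray starting at $0$ meets $L$ exactly once. Consequently, $tf(y)\in V$ for all $y\in K$ and $|t|<1$.
\end{lemma}

\begin{proof}
Let $x\in K$, and let $f(z)$ be any point of $L$ on the ray opposite to the ray through $f(x)$. Then $\|x-z\|=\|x\|+\|z\|$, so $0\in[x,z]$ and $z=-x$. Since $\|f(z)\|=\|f(x)\|$, we get $f(z)=-f(x)$. Every ray starting at $0$ meets $L$, so the lemma follows.
\end{proof}

Using uniform convexity, fix $\eta\in(0,\frac1{14})$ such that
\begin{equation}\label{eq:uc}
\|e+e'\|<2-4\eta\quad\mbox{for all unit vectors $e,e'\in\tilde X$ with $\|e-e'\|\ge\tfrac14$.}
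\end{equation}

\begin{lemma}\label{l:seg}
Let $y\in K$, and suppose that $U$ contains the ball of radius $(1-\eta)\|y\|$ centred at $0$. Then $\rho(ty,tf(y))=0$ for all $t\in[-1,1]$.
\end{lemma}

\begin{proof}
After rescaling we may assume that $\|y\|=1$. Put $v=f(y)$. The function $t\mapsto\rho(ty,tv)$ is continuous and even, and it vanishes at $0$ and $\pm1$. Suppose that its maximum $M$ on $[-1,1]$ is positive. Fix a point $t\in(0,1)$ at which the maximum is attained, and put $k=1-t$. Lemma~\ref{l:align} gives
$$x=ty-pu,\qquad z=ty+su,\qquad f(x)=tv-qw,\qquad f(z)=tv+rw,$$
where $q=p+M$ and $s=r+M$. Put
$$d=p+s=q+r,\qquad\Theta=\frac{qs}{dk},$$
and observe that $qs-pr=Md$. We shall show that $\Theta$ is at least $1-2\eta$, and that this contradicts (\ref{eq:uc}).

Write $\alpha(\lambda,\tau)=\|\lambda u+\tau y\|$ and $\beta(\lambda,\tau)=\|\lambda w+\tau v\|$, and let $I=[-1-t,k]$. For $\tau\in I$ compare the distances from $x,z$ to $(t+\tau)y$ with the distances from $f(x),f(z)$ to $(t+\tau)v$. This gives
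\begin{equation}\label{eq:ineq}
\beta(q,\tau)\le\alpha(p,\tau)+M,\qquad\alpha(s,-\tau)\le\beta(r,-\tau)+M\qquad(\tau\in I).
\end{equation}
Since $\rho(y,v)=\rho(0,0)=0$, we also have
\begin{equation}\label{eq:eq}
\beta(q,\tau)=\alpha(p,\tau),\qquad\alpha(s,-\tau)=\beta(r,-\tau)\qquad(\tau\in\{k,-t\}).
\end{equation}
A \emph{norming functional} of a vector is a functional of norm one whose value at the vector is its norm.

\begin{claim}\label{cl:sec}
Let $\tau\in\{k,-t\}$, and assume that $-\tau r/q$ and $-\tau p/s$ belong to $I$. Let $\phi$ be a norming functional of $pu+\tau y$. Then
$$\alpha\big(\tfrac{qs}r,\tau\big)\le\alpha(p,\tau)+\tfrac{Mq}r,\qquad
\alpha(p,\tau)\le\tfrac{pq}d+\tau\phi(y),\qquad
\alpha(s,-\tau)\le\tfrac{rs}d+|\tau|.$$
\end{claim}

\begin{proof}
By (\ref{eq:ineq}), homogeneity and (\ref{eq:eq}),
$$\alpha\big(s,\tfrac{\tau r}q\big)\le\beta\big(r,\tfrac{\tau r}q\big)+M=\tfrac rq\,\alpha(p,\tau)+M.$$
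Multiplying by $q/r$ gives the first inequality. Since $\frac{qs}r-p=\frac{Md}r$, its left side is at least $\alpha(p,\tau)+\frac{Md}r\phi(u)$. Hence $\phi(u)\le q/d$, which gives the second inequality.

Similarly,
$$\beta\big(q,-\tfrac{\tau p}s\big)\le\alpha\big(p,-\tfrac{\tau p}s\big)+M=\tfrac ps\,\beta(r,-\tau)+M,$$
so $\beta(\frac{qs}p,-\tau)\le\beta(r,-\tau)+\frac{Ms}p$. Since $\frac{qs}p-r=\frac{Md}p$, a norming functional $\psi$ of $rw-\tau v$ satisfies $\psi(w)\le s/d$. Therefore $\alpha(s,-\tau)=\beta(r,-\tau)\le\frac{rs}d+|\tau|$.
\end{proof}

The convex symmetric set $\tilde C$ contains the points
$$\tfrac{2t}{1+t}\,y-\tfrac k{1+t}\,z=ty-\tfrac{ks}{1+t}\,u\quad\mbox{and}\quad\tfrac{2t}{1+t}\,y-\tfrac k{1+t}\,x=ty+\tfrac{kp}{1+t}\,u.$$
As $ty$ is an interior point of $\tilde C$ and $x,z$ are boundary points, $ks/p\le1+t$ and $kp/s\le1+t$. Since $r/q<s/p$, Claim~\ref{cl:sec} applies to $\tau=k$. Let $\phi$ be a norming functional of $y-x=pu+ky$. Then
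\begin{equation}\label{eq:up}
\|y-x\|\le\tfrac{pq}d+k\phi(y)\le\tfrac{pq}d+k,\qquad\|z-y\|\le\tfrac{rs}d+k.
\end{equation}
Let $\phi_0$ be a norming functional of $u$, and put $j=\phi_0(y)$. The first inequality of Claim~\ref{cl:sec} yields
$$\|y-x\|\ge\tfrac{qs}r+kj-\tfrac{Mq}r=q+kj.$$
Also $\|z-y\|\ge\phi_0(su-ky)=s-kj$. Combining these bounds with (\ref{eq:up}) and with $q-\frac{pq}d=s-\frac{rs}d=\frac{qs}d$, we obtain
\begin{equation}\label{eq:theta}
\Theta\le\phi(y)-j,\qquad\Theta\le1+j.
\end{equation}

\begin{claim}\label{cl:low}
$\Theta\ge1-2\eta$.
\end{claim}

\begin{proof}
If $\lambda\ge1$, then $y+\lambda(z-y)$ is not an interior point of $\tilde C$, for otherwise $z$ would be one. So the norm of this point is at least $1-\eta$. The same holds for $y+\lambda(x-y)$. We distinguish three cases.

Suppose that $p\ge s$ and $p/d\ge k$. For $\lambda=\frac p{dk}$ we have $y+\lambda(z-y)=\frac s{dk}(y-x)$. By (\ref{eq:up}),
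$$1-\eta\le\tfrac s{dk}\big(\tfrac{pq}d+k\big)=\tfrac pd\,\Theta+\tfrac sd.$$
Hence $\Theta\ge1-\eta d/p\ge1-2\eta$.

Suppose that $s\ge p$ and $s/d\ge k$. For $\lambda=\frac s{dk}$ we have $y+\lambda(x-y)=\frac p{dk}(y-z)$. By (\ref{eq:up}) and $pr<qs$,
$$1-\eta\le\tfrac p{dk}\big(\tfrac{rs}d+k\big)\le\tfrac sd\,\Theta+\tfrac pd.$$
Again $\Theta\ge1-2\eta$.

In the remaining case $p/d<k$ and $s/d<k$. Then $k>\frac12$, $q>p>td$ and $s>td$. So $tr/q\le k$ and $tp/s\le k$, and Claim~\ref{cl:sec} applies to $\tau=-t$. It gives
$$1-\eta\le\|x\|=\alpha(p,-t)\le\tfrac{pq}d+t,\qquad1-\eta\le\|z\|=\alpha(s,t)\le\tfrac{rs}d+t.$$
Therefore $(k-\eta)^2\le\frac{pq}d\cdot\frac{rs}d\le(k\Theta)^2$, and $\Theta\ge1-\eta/k\ge1-2\eta$.
\end{proof}

By (\ref{eq:theta}) and Claim~\ref{cl:low}, $|j|\le2\eta$ and $\phi(y)\ge1-4\eta$. So the unit vector $e=(y-x)/\|y-x\|$ satisfies
$$\|e+y\|\ge\phi(e+y)\ge2-4\eta.$$
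On the other hand, $\tilde C$ contains the point $ty-k(1-\eta)u$, which is a convex combination of $y$ and $-(1-\eta)u$. Hence $p\ge(1-\eta)k$, and
$$\|e-y\|\ge\phi_0(e)-j\ge\frac{p-2\eta k}{p+k}-2\eta\ge\frac{1-3\eta}2-2\eta\ge\frac14.$$
This contradicts (\ref{eq:uc}).
\end{proof}

\section{Proof of Theorem~\ref{t:main}(2)}\label{s:uc}

After a translation we have $U=-U$, so we are in the setting of Section~\ref{s:dist}. Put
$$R=\inf_{y\in K}\|y\|>0,\qquad W=\{y\in K:(1-\eta)\|y\|<R\}.$$
The set $W$ is nonempty, and each of its points satisfies the hypothesis of Lemma~\ref{l:seg}. Consider the sets
$$O=\{ty:y\in W,\ 0<t<1\}\subseteq U,\qquad O'=\{tf(y):y\in W,\ 0<t<1\}\subseteq V.$$
By Lemmas~\ref{l:seg} and \ref{l:def}(3), the formula $F(ty)=tf(y)$ defines an isometry of $O$ onto $O'$.

We check that both sets are open. By Lemma~\ref{l:odd}, for every $e\in S_Y$ there is a unique $\ell(e)>0$ with $\ell(e)e\in L$. The function $\ell$ is bounded and has closed graph, so it is continuous. Since $f$ preserves norms,
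$$O'=\big\{\lambda e:e\in S_Y,\ 0<\lambda<\ell(e)<\tfrac R{1-\eta}\big\},$$
and this set is open. The same argument applies to $O$.

Fix an open ball $O_0\subseteq O$. Its image $F(O_0)$ is open, so by Theorem~\ref{t:Man} the map $F$ coincides on $O_0$ with an affine isometry $T$ of $X$ onto $Y$.

Let $x\in K$ and $x'=T^{-1}(f(x))$. For $a\in O_0$ we have $\rho(a,T(a))=0$, and therefore $\|x'-a\|=\|x-a\|$. Choose $a\in O_0$ and a point $a'\in O_0$ strictly between $a$ and $x$. Then
$$\|a-x'\|=\|a-x\|=\|a-a'\|+\|a'-x\|=\|a-a'\|+\|a'-x'\|.$$
By strict convexity, $a'\in[a,x']$. So $x$ and $x'$ lie on the same ray starting at $a$, at the same distance from $a$. Hence $x'=x$, that is, $f(x)=T(x)$.\qed

\section{Proof of Theorem~\ref{t:main}(3)}\label{s:ball}

We may assume that $\partial U=S_X$. Let $f:S_X\to Y$ be an isometric embedding, $L=f(S_X)$, and $V$ be a bounded component of $Y\setminus L$. By Theorem~\ref{t:OAI}, it suffices to show that $L=c+S_Y$ for some $c\in Y$.

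Let $D$ be the closed convex hull of $L$. Its diameter is $2$. Each point $f(x)$ is at distance $2$ from $f(-x)\in D$, so $L\subseteq\partial D$. Each point of $V$ lies between two points of $L$, so the open set $V$ is contained in the interior of $D$. That interior is connected and misses $L$, hence it equals $V$. Therefore $\partial D=\partial V\subseteq L$, and $L=\partial D$.

Fix $y\in S_X$ and put $c=\frac12(f(y)+f(-y))\in D$. Suppose that $q_0=\|f(x_0)-c\|>1$ for some $x_0\in S_X$. We construct points $x_i\in S_X$ with $q_i=\|f(x_i)-c\|\ge q_0$.

Given $x_i$, write $f(x_i)=c-q_iw$ with $\|w\|=1$. Let $r\ge0$ be the largest number with $c+rw\in D$. Then $c+rw=f(z)$ for some $z\in S_X$, and $q_i+r\le2$. In particular, $r\le1$. Put $x_{i+1}=-z$. Then
$$q_{i+1}\ge\|f(-z)-f(z)\|-r=2-r\ge q_i,$$
so the construction continues. By Lemma~\ref{l:par},
$$E_y(x_i)\ge2(q_0-1)\quad\mbox{and}\quad E_y(x_{i+1})=E_y(z)\le E_y(x_i)/q_0$$
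for all $i$. These two inequalities are incompatible, because $q_0>1$.

Thus $\Delta_{0,c}\le0$, and Lemma~\ref{l:def}(2) gives $L\subseteq c+S_Y$. Every ray starting at $c\in D$ meets $\partial D=L$, so $L=c+S_Y$.\qed

\section{Acknowledgements}

Sections~\ref{s:prep} and \ref{s:fin} build on the work of Nakamura and Tanaka \cite{NT}. The Pl\"ucker bodies, their comparison by null Lagrangians, and the auxiliary rows in Lemma~\ref{l:sat} come from the first version of their preprint, which is the version consulted here. For convex boundaries, Lemma~\ref{l:ext} may overlap with their revised version. What makes arbitrary domains and arbitrary images accessible is Lemma~\ref{l:V}. Its normalization of volume is Gromov's mass$^*$ \cite{Gro}, and the use of equality in a filling inequality to prove rigidity follows Burago and Ivanov \cite{BI}.

Section~\ref{s:dist} is indebted to \cite{OAI} for the idea of maximizing a defect, attaining it in an ultrapower and aligning chords. Claim~\ref{cl:sec} is a variant of the secant estimate of that paper. The additions made here are the construction of the centre (Lemmas~\ref{l:par} and \ref{l:centre}) and an estimate with a margin that is valid for bodies other than balls (Lemma~\ref{l:seg}). Lemma~\ref{l:def} expresses the extremality of distance functions familiar from injective hulls \cite{Isb}. The last step of Section~\ref{s:uc} is in the spirit of the local-to-global argument of Cabello S\'anchez \cite{CS1}.

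\end{document}
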